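# Multicast Beamforming over Rayleigh Channels: Critical Numbers, Scaling Laws and an Algorithmic Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a transmitter with $N$ antennas sends one message to $K$ users on a single beam, the weakest user limits the rate. The scaling of the multicast capacity under Rayleigh fading has been known since 2006, but the scaling of the best beam has remained open. We prove that the optimal worst-user gain is $(1+o(1))(N-1)\ln(K/N)/K$ whenever $K/N\to\infty$, with $N\ge2$ fixed or growing. We also find its order for all $K$ and $N\ge 2$, and the exact leading constants under antenna selection and constant-modulus weights. These laws follow from one general theorem, which equates a critical number of weak users with the metric entropy of the admissible beams. For large arrays, one convex program attains a gain of order $N/K$, and we show that Lipschitz algorithms cannot recover the remaining logarithmic factor. The method also shows that the logarithmic factor in the error of one-bit compressed sensing with Gaussian measurements is necessary.

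## I. Introduction

Live video, software updates and the distribution of learned models all deliver the same data to many wireless users. A single beam is an attractive way to do this, since each receiver then needs only a scalar decoder. However, one beam must avoid a deep fade at every user at once. This paper determines how well that can be done.

### A. What Is Multicast Beamforming?

*1) Preliminaries:* User $k$ has a channel vector $h_k\in\mathbb C^N$. With a unit-norm beam $w$, transmit power $P$ and unit noise power, all users can decode at rate $\ln(1+P\min_k|h_k^Hw|^2)$. The optimal gain is therefore

$$\gamma^\star=\max_{\|w\|=1}\ \min_{1\le k\le K}|h_k^Hw|^2 .$$

We ask how $\gamma^\star$ scales with $K$ and $N$ under independent Rayleigh fading.

*2) The Brief Idea:* Our analysis resembles, and borrows a term from, that of Liu, Zang, Li and Vucetic [1] for over-the-air computation (AirComp). They show that a fixed receive scaling splits the sensors at a threshold, and that only the sensors below it cause misalignment error. They call the number $\imath$ of these sensors the *critical number*. The $\imath$-th smallest of $K$ Rayleigh power gains is about $\imath/K$, so their scaling laws follow from balancing two functions of $\imath$.

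In multicasting, a fixed beam leaves about $\imath$ users below the gain $\imath/K$, and it leaves none with probability about $e^{-\imath}$. A small adjustment of the beam can lift only a few of these weak users. We therefore balance $\imath$ against the logarithm of the number of distinguishable beams. We prove that this balance is exact: the best beam performs like a single antenna that is allowed to drop its $\imath$ weakest users.

### B. Previous Work

Sidiropoulos, Davidson and Luo [2] showed that computing $\gamma^\star$ is NP-hard and proposed a semidefinite relaxation. Its value exceeds $\gamma^\star$ by a factor of at most $8K$ [3]. Jindal and Luo [4] showed that the multicast capacity, which allows covariances of any rank, has order $K^{-1/N}$ for fixed $N$. Together these results place $\gamma^\star$ between the orders $K^{-1-1/N}$ and $K^{-1/N}$. The limit $N\to\infty$ with $K$ fixed is treated in [5], and alternatives to a single beam are studied in [6].

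General tools narrow this range. Ball's complex plank theorem [7] implies $\mathsf E\gamma^\star\ge(N-1)/K$. Standard $\varepsilon$-net arguments [8] give an upper bound of order $(N/K)\ln(K/N)$ for large $K/N$. To our knowledge, neither the need for the logarithm nor the leading constant had been established.

Sharp results exist for several related models. These include the largest inradius of a planar Poisson line tessellation [9], perceptrons with $\pm1$ weights [10], and the negative spherical perceptron when $N\to\infty$ is taken first [11]. Our lower bound adds constraints one at a time, as Talagrand does in [12]. Its new ingredient is Lemma 1, which holds for every separated set of beams in every dimension.

Our algorithmic barrier uses the branching overlap gap method of Huang and Sellke [13]. Related algorithmic questions for real perceptron models are studied in [14] and [15], and in work announced by Huang, Sellke and Sun.

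### C. Contributions and Paper Organization

- We prove a general law that expresses the optimal gain through the metric entropy of the admissible beams (Theorem 1).
- We obtain the sharp scaling of unconstrained beamforming, antenna selection and constant-modulus beamforming (Theorem 2).
- We determine the optimal order of the uniform error in Gaussian one-bit compressed sensing, and the order of the AirComp error with many receive antennas (Corollaries 2 and 3).
- We give a polynomial-time policy with gain $(3-\sqrt3-o(1))N/K$, and we show that Lipschitz policies cannot exceed the order $N/K$ (Theorems 3 and 4).

Sec. II sets up the model and Sec. III proves the general law. Sec. IV derives the scaling laws, Sec. V treats efficient policies, and Sec. VI concludes. The longer proofs are in the appendices.

*Notations:* $C$ denotes an absolute constant that may change from line to line. The symbols $o_P$, $O_P$ and $\Theta_P$ denote asymptotic orders in probability. We write $(x)_+=\max\{x,0\}$, applied entrywise to vectors.

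## II. System Model

Let $\mathbb F=\mathbb C$ and $d=2$, or let $\mathbb F=\mathbb R$ and $d=1$. The complex case is Rayleigh fading. The real case is the random version of the furthest hyperplane problem [16].

The channels $h_1,\dots,h_K\in\mathbb F^N$ have independent standard Gaussian entries, and $H$ is the matrix with rows $h_k^H$. For a compact set $T$ of admissible unit vectors, define

$$\gamma(T)=\max_{w\in T}\ \min_k|h_k^Hw|^2 .$$

For a standard Gaussian $z\in\mathbb F$, let $p(t)=\Pr(|z|<t)$. As $t\to0$, the ratio $p(t)/t^d$ tends to $1$ in the complex case and to $\sqrt{2/\pi}$ in the real case. Bounding the Gaussian density by its maximum gives

$$\Pr(|a+rz|<t)\le(t/r)^d\qquad(a\in\mathbb F,\ r>0).\tag{1}$$

We measure the distance between beams by $\delta(v,w)=\sqrt{1-|v^Hw|^2}$, which is the distance from $w$ to the line spanned by $v$. It satisfies the triangle inequality, and

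$$\delta(v,w)\le\min_{|\omega|=1}\|v-\omega w\|\le\sqrt2\,\delta(v,w).\tag{2}$$

A set is *$\Delta$-separated* if its points are pairwise at $\delta$-distance at least $\Delta$. We use two measures of the size of $T$.

- $\mathsf{Pack}(T,\Delta)$ is the largest size of a $\Delta$-separated subset of $T$.
- $\mathsf{Cov}_s(T,\Delta)$ is the least number of pairs $(v,E)$ needed to cover $T$. Here $E$ is a subspace of dimension at most $s$, $v\in E$ is a unit vector, and the pair covers $w$ if $w\in E$ and $\delta(v,w)\le\Delta$.

**Definition 1 (Critical number).** Along a sequence of systems $(K,N,s,T)$, we call $\imath$ a critical number if $\imath/K\to0$, $\imath/s\to\infty$, and for every fixed $b>0$ the scale $\Delta=b(\imath/K)^{1/d}$ satisfies

$$\ln\mathsf{Pack}(T,\Delta)\ge(1-o(1))\,\imath,\qquad \ln\mathsf{Cov}_s(T,\Delta)\le(1+o(1))\,\imath .$$

## III. Optimal Gain of a Beamforming System

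### A. Achievability

We start from a large separated set of beams and let each user delete the beams under which it is weak. The danger is that one user deletes most of the remaining beams. The first lemma shows that this is very unlikely, whatever the shape of the remaining set.

**Lemma 1 (One user).** Let $0<\varepsilon\le1$, $\lambda=8/\varepsilon$, and let $j\ge1$ be an integer. Let $S$ be a $\lambda t$-separated set of unit vectors with $|S|\ge\lambda^{5j^2}$. For a standard Gaussian vector $h$, let $X$ be the fraction of $v\in S$ with $|h^Hv|<t$. Then

$$\Pr(X>\varepsilon)\le2^{1-j}\,p(t)/\varepsilon .$$

*Proof.* Put $\Delta=\lambda t$ and $R=\lambda^j$. Draw $v_0,\dots,v_j$ independently and uniformly from $S$. Then $\mathsf EX^{j+1}$ is the probability of the event $\mathcal A$ that $|h^Hv_i|<t$ for all $i$.

For $i\ge1$ let $E_i=\operatorname{span}(v_0,\dots,v_{i-1})$. Call $v_i$ *exceptional* if

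$$\delta(v_i,v_0)<R\Delta\quad\text{and}\quad\operatorname{dist}(v_i,E_i)<\Delta/4 .$$

Fix $v_0,\dots,v_{i-1}$. By (2), the exceptional choices of $v_i$ can be rotated in phase to lie within $\sqrt2R\Delta$ of $v_0$. Their projections onto $E_i$ lie in the same ball and are at least $\Delta/2$ apart. Comparing volumes in real dimension at most $2j$, there are at most $(1+4\sqrt2R)^{2j}\le\lambda^{2j(j+1)}$ of them. Thus some $v_i$ is exceptional with probability at most

$$j\lambda^{2j(j+1)-5j^2}\le j\lambda^{-j}\le(4/\lambda)^j .$$

For every fixed tuple, $\Pr(\mathcal A)\le p(t)$. For a tuple with no exceptional member, there are two cases.

- Some $v_i$ has $\delta(v_i,v_0)\ge R\Delta$. Conditioning on $h^Hv_0$ and using (1) gives $\Pr(\mathcal A)\le p(t)\lambda^{-j}$.
- Every $v_i$ with $i\ge1$ has $\operatorname{dist}(v_i,E_i)\ge\Delta/4$. Conditioning successively on the projection of $h$ onto $E_i$ and using (1) gives $\Pr(\mathcal A)\le p(t)(4/\lambda)^j$.

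Hence $\mathsf EX^{j+1}\le2p(t)(\varepsilon/2)^j$, and Markov's inequality completes the proof. ∎

**Lemma 2 (Survival).** Fix $0<\varepsilon\le1/3$. Let $0<t_k\le t$ for all $k$, and let $\sum_kp(t_k)\le m$. Let $V$ be an $(8t/\varepsilon)$-separated set of unit vectors with $\ln|V|\ge(1+4\varepsilon)m$. Then some $v\in V$ satisfies $|h_k^Hv|\ge t_k$ for all $k$, except with a probability that tends to zero as $m\to\infty$, uniformly in the other parameters.

*Proof.* Let $S_k$ be the set of $v\in V$ that satisfy the first $k$ constraints. If $|S_{k-1}|\ge e^{\varepsilon m}$, let $X_k$ be the fraction of $S_{k-1}$ that user $k$ deletes. Otherwise let $X_k=0$.

Given the earlier users, $X_k$ has mean and variance at most $p(t_k)$. Chebyshev's inequality for the associated martingale gives

$$\Pr\Big(\sum_kX_k>(1+\varepsilon)m\Big)\le\frac1{\varepsilon^2m}.$$

Apply Lemma 1 with $j=\lfloor(\varepsilon m/(5\ln(8/\varepsilon)))^{1/2}\rfloor$. Some $X_k$ exceeds $\varepsilon$ with probability at most $2^{1-j}m/\varepsilon$. Both bounds tend to zero.

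Outside these two events, $-\ln(1-X_k)\le X_k/(1-\varepsilon)$ for all $k$. By induction on $k$,

$$\ln|S_k|\ge(1+4\varepsilon)m-\frac{1+\varepsilon}{1-\varepsilon}\,m\ge\varepsilon m .$$

In particular, $S_K$ is not empty. ∎

### B. Converse

For the converse we split the users at a threshold relative to a reference beam, and we keep only the weak ones. The next lemma bounds the probability that one small adjustment lifts nearly all of them.

**Lemma 3 (Lifting weak users).** Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in a space of dimension at most $s$. Let $L>0$ and $\theta=\sqrt2\,e^{-L^2/16}$. The probability that some $u$ with $\|u\|\le1$ satisfies $|g_k^Hu|\ge L$ for all but at most $j$ indices is at most

$$25^s\,e^{L^2j/16}\,\theta^n .$$

*Proof.* The bound is at least one if $n\le j$. Otherwise, the event forces the matrix $G$ with rows $g_k^H$ to satisfy $\|G\|^2\ge L^2(n-j)$. The unit sphere has a $1/2$-net with at most $5^{ds}\le25^s$ points, and one of them must satisfy $\|Gu\|^2\ge L^2(n-j)/4$.

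For a fixed unit vector $u$ we have $\mathsf Ee^{\|Gu\|^2/4}\le2^{n/2}$. Markov's inequality and a union bound give the claim. ∎

**Lemma 4.** Let $0<\varepsilon<1$, and let $L$ be such that $\theta<1$. The probability that some $w\in T$ has at most $j$ users with $|h_k^Hw|<t$ is at most

$$\mathsf{Cov}_s(T,\varepsilon t/L)\;25^s\,e^{L^2j/16}\,\exp\!\big(-(1-\theta)Kp((1-\varepsilon)t)\big).$$

*Proof.* Fix a pair $(v,E)$ of the cover. Call user $k$ weak if $|h_k^Hv|<(1-\varepsilon)t$. The number $n$ of weak users is binomial with parameters $K$ and $p'=p((1-\varepsilon)t)$.

A beam covered by the pair has the form $w=av+u$, with $|a|\le1$, $u\in E\cap v^\perp$ and $\|u\|\le\varepsilon t/L$. If a weak user has $|h_k^Hw|\ge t$, then $|h_k^Hu|\ge\varepsilon t$.

The projections of the channels onto $E\cap v^\perp$ are independent of the set of weak users. We may therefore apply Lemma 3 conditionally on this set. Finally, use $\mathsf E\theta^n\le e^{-(1-\theta)Kp'}$ and sum over the cover. ∎

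### C. The General Law

**Theorem 1.** If $\imath$ is a critical number, then

$$\gamma(T)=(1+o_P(1))\frac{\imath}{K}\quad(\mathbb F=\mathbb C),\qquad \gamma(T)=(1+o_P(1))\frac\pi2\Big(\frac\imath K\Big)^2\quad(\mathbb F=\mathbb R).$$

*Proof.* It suffices to show that $Kp(\sqrt{\gamma(T)})/\imath\to1$ in probability. Note that $\imath\to\infty$, and that both thresholds chosen below have order $(\imath/K)^{1/d}$.

For the lower bound, fix $\varepsilon\in(0,1/3]$ and choose $t$ with $Kp(t)=m=\imath/(1+5\varepsilon)$. By Definition 1, $T$ eventually contains a set $V$ as in Lemma 2. Hence $\gamma(T)\ge t^2$ with probability tending to one.

For the upper bound, fix $\eta>0$ and choose $t$ with $Kp(t)=(1+\eta)\imath$. Fix $\varepsilon$ and $L$ such that $\kappa=(1-\theta)(1-\varepsilon)^d(1+\eta)>1$. Since $s=o(\imath)$, Lemma 4 with $j=0$ gives

$$\Pr(\gamma(T)\ge t^2)\le e^{(1-\kappa+o(1))\imath}\to0 .\qquad∎$$

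**Remark 1.** Take $s=N$ and any set $T$. Then $\mathsf{Cov}_N\le\mathsf{Pack}$, and a constant change of scale changes $\ln\mathsf{Pack}$ by $O(N)$. In the range $N\ll\imath\ll K$, Definition 1 thus reduces to the single balance

$$\imath=(1+o(1))\ln\mathsf{Pack}\big(T,(\imath/K)^{1/d}\big).$$

## IV. Scaling Laws

### A. Three Transmitter Architectures

Let $T_s$ be the set of unit vectors with at most $s$ nonzero entries. It models a transmitter that activates $s$ of its $N$ antennas. Let $T_{\rm cm}\subset\mathbb C^N$ be the set of vectors whose entries all have modulus $N^{-1/2}$. It models an array of phase shifters.

**Lemma 5.** For $0<\Delta\le1/2$,

$$\ln\mathsf{Pack}(T_s,\Delta)\ge(1-4\Delta^2)\ln\binom Ns+d(s-1)\ln\frac1\Delta-Cs,$$

$$\ln\mathsf{Cov}_s(T_s,\Delta)\le\ln\binom Ns+d(s-1)\ln\frac1\Delta+Cs .$$

Moreover,

$$\ln\mathsf{Pack}(T_{\rm cm},\Delta)\ge(N-1)\ln\frac1\Delta-CN,\qquad \ln\mathsf{Cov}_N(T_{\rm cm},\Delta)\le(N-1)\ln\frac1\Delta+CN .$$

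*Proof.* See Appendix A. ∎

**Theorem 2 (Scaling laws).** The following laws hold under Rayleigh fading.

1. If $N\ge2$ and $K/N\to\infty$, then
$$\gamma^\star=(1+o_P(1))\,\frac{(N-1)\ln(K/N)}{K}.$$
2. Let $\imath=\ln\binom Ns+(s-1)\ln(K/s)$. If $\imath/K\to0$ and $\imath/s\to\infty$, then $\gamma(T_s)=(1+o_P(1))\,\imath/K$.
3. If $N\ge2$ and $K/N\to\infty$, then $\gamma(T_{\rm cm})=(\tfrac12+o_P(1))\,\gamma^\star$.

The critical numbers in parts 1 and 2 are the same over $\mathbb R$.

*Proof.* For part 2, let $\Delta=b(\imath/K)^{1/d}$, which tends to zero. Since $\imath/s\to\infty$,

$$d(s-1)\ln\frac1\Delta=(s-1)\ln\frac Ks-(s-1)\ln\frac\imath s+O(s)=(s-1)\ln\frac Ks+o(\imath).$$

By Lemma 5, $\imath$ is a critical number, and Theorem 1 applies. Part 1 is the case $s=N$. The same calculation shows that $\frac12(N-1)\ln(K/N)$ is a critical number for $T_{\rm cm}$. ∎

**Remark 2.** For fixed $N$, the gain is $(N-1)\ln K/K$ to first order. Beamforming therefore falls short of the multicast capacity by a factor of order $K^{1-1/N}/\ln K$. Giving up amplitude control costs a further 3 dB in the limit.

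### B. Ergodic Performance

In this subsection, let $\mathbb F=\mathbb C$ and $\imath=(N-1)\ln(K/N)$. Apply Lemma 4 with $\varepsilon=1/2$ and $L=8$, so that $\theta<1/2$, and use $p(t/2)\ge t^2/8$ for $t\le1$. For large $K/N$ and $\imath/K\le x\le1$, Lemma 5 then gives

$$\Pr(\text{some beam has at most } j \text{ users with gain below } x)\le e^{C\imath+4j-Kx/16}.\tag{3}$$

**Corollary 1.** For all $K\ge1$ and $N\ge2$, the mean $\mathsf E\gamma^\star$ is within absolute constant factors of

$$\frac NK\ln\Big(2+\frac KN\Big).$$

If $K/N\to\infty$ and $P$ is fixed, then $\mathsf E\gamma^\star=(1+o(1))\imath/K$ and $\mathsf E\ln(1+P\gamma^\star)=(1+o(1))P\imath/K$.

*Proof.* Let $K/N\to\infty$. By (3), the variables $K\min\{\gamma^\star,1\}/\imath$ are uniformly integrable. Since $\gamma^\star\le\|h_1\|^2$, the Cauchy–Schwarz inequality and (3) give $\mathsf E[\gamma^\star;\gamma^\star>1]\le2Ke^{-K/64}$ eventually. So part 1 of Theorem 2 also holds in mean. The rate is bounded above using $\ln(1+x)\le x$, and below using convergence in probability.

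These limits hold along every sequence with $K/N\to\infty$. The first claim therefore holds whenever $K/N$ exceeds some absolute constant $\alpha_1$.

Now let $K\le\alpha_1N$. We have $\gamma^\star\le\|H\|^2/K$ and $\mathsf E\|H\|^2\le C(N+K)$, which gives the upper bound. Ball's theorem [7] states that for unit vectors $v_k\in\mathbb C^N$ and numbers $t_k\ge0$ with $\sum t_k^2=1$, some unit $w$ satisfies $|v_k^Hw|\ge t_k$ for all $k$. Hence $\gamma^\star\ge1/\sum_k\|h_k\|^{-2}$. Since $\mathsf E\|h_k\|^{-2}=1/(N-1)$, Jensen's inequality gives $\mathsf E\gamma^\star\ge(N-1)/K$. ∎

### C. Two Further Applications

In one-bit compressed sensing, a real vector $x\in T_s$ is recovered from the signs of $Hx$. Jacques, Laska, Boufounos and Baraniuk [17] showed that, with high probability, all such vectors can be recovered with error $O(s\ln(NK)/K)$. Their lower bound has no logarithmic factor. For Gaussian matrices, the factor is needed.

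**Corollary 2.** Let $\mathbb F=\mathbb R$ and fix $c\in(0,1)$. Let $K\to\infty$ with $3\le s\le N$ and $s\ln(NK)\le K^{1-c}$. With probability tending to one, two vectors of $T_s$ at distance at least $\frac{c}{30}\,s\ln(NK)/K$ have the same measurement signs. Hence the best decoder has worst-case error $\Theta_P(s\ln(NK)/K)$.

*Proof.* Let $m=\frac c{30}s\ln(NK)$ and $\tau=m/K$. Condition on the first coordinates $z_k$ of the vectors $h_k$. With probability tending to one, $\sum|z_k|\le K$ and $\max|z_k|\le2\sqrt{\ln K}$. Then $t_k=\tau|z_k|$ satisfies $\sum p(t_k)\le m$, and $32\max_k t_k\le K^{-c/2}$ for large $K$.

Apply Lemma 5 with $\Delta=K^{-c/2}$ to the $(s-1)$-sparse vectors on the last $N-1$ coordinates. It gives a $\Delta$-separated set $V$ with

$$\ln|V|\ge\frac s3\ln\frac Ns+\frac{cs}6\ln K-Cs\ge2m$$

for large $K$. The last step uses $\ln(NK)\le\ln(N/s)+2\ln K$.

Lemma 2 with $\varepsilon=1/4$ now gives $v\in V$ with $|h_k^Tv|\ge\tau|z_k|$ for all $k$. These inequalities are strict almost surely. The two vectors $(v\pm\tau e_1)/\sqrt{1+\tau^2}$ thus have the same signs, and their distance is at least $\tau$. ∎

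For AirComp with $N$ receive antennas, peak power $P$ and noise power $\sigma^2$, optimizing the transmit factors as in [1] leaves

$$\mathsf{MSE}^\star=\min_{a\in\mathbb C^N}\ \sum_k\big(1-\sqrt P\,|h_k^Ha|\big)_+^2+\sigma^2\|a\|^2 .$$

The single-antenna analysis of [1] sacrifices about $\sqrt K$ sensors. With several antennas, the two critical numbers add.

**Corollary 3.** For fixed $P,\sigma^2>0$, $N\ge2$ and $K/N\to\infty$,

$$\mathsf{MSE}^\star=\Theta_P\!\left(\frac K{\sqrt K+N\ln(K/N)}\right).$$

*Proof.* Let $\imath=(N-1)\ln(K/N)$. Scaling the optimal multicast beam by $(P\gamma^\star)^{-1/2}$ gives the value $\sigma^2/(P\gamma^\star)=O_P(K/\imath)$. The choice $a=K^{1/4}e_1$ has mean value at most $(P^{-1}+\sigma^2)\sqrt K$. The better of the two proves the upper bound.

For the lower bound, let $j=\lceil\sqrt K\rceil$ and $x=C'(\imath+j)/K$ with a large constant $C'$. By (3), with probability tending to one every beam has more than $j$ users with gain below $x$. If $P\|a\|^2x\le1/4$, these users contribute at least $j/4$. Otherwise, the noise term is at least $\sigma^2/(4Px)$. ∎

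## V. Optimal Beamforming versus Efficient Beamforming

The search behind Lemma 2 examines about $e^{\imath}$ beams, which is impractical for large arrays. We now ask how much of the optimal gain simpler policies retain. Throughout this section, $\mathbb F=\mathbb C$.

### A. A Polynomial-Time Policy

**Definition 2 (Threshold policy).** Write $h_k=(z_k,g_k)$ with $z_k\in\mathbb C$, and let $\omega_k=z_k/|z_k|$. Given a threshold $t$, solve the convex program

$$\min_{u\in\mathbb C^{N-1}}\|u\|^2\quad\text{subject to}\quad|z_k|+\operatorname{Re}(\omega_kg_k^Hu)\ge t\ \ \text{for all }k.\tag{4}$$

Transmit on the beam $(1,u)/\sqrt{1+\|u\|^2}$.

The first antenna serves the strong users, and the other antennas lift the weak ones to the threshold. Convex restrictions with fixed phases appear in [3]. Our contribution is the following guarantee, which exceeds the plank bound by about 27%.

**Theorem 3.** Let $N\to\infty$ and $K/N\to\infty$. Fix $0<\beta<3-\sqrt3$ and set $t^2=\beta N/K$. With probability tending to one, (4) is feasible and every user has gain at least $(1-o(1))\beta N/K$.

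*Proof.* See Appendix B. ∎

### B. A Barrier for Lipschitz Policies

**Definition 3.** A policy $A$ that maps channel matrices to unit vectors is *$\Lambda$-Lipschitz* if $\|A(H)-A(H')\|\le\Lambda\|H-H'\|_F/\sqrt N$ for all $H$ and $H'$.

This is the usual model for stable iterative algorithms that run for a number of steps independent of the dimension [13].

**Theorem 4.** There is an absolute constant $\alpha_0$ with the following property. Fix $\alpha\ge\alpha_0$ and $\Lambda<\infty$, and let $K=\lceil\alpha N\rceil$. There is $c>0$ such that, for all large $N$, every $\Lambda$-Lipschitz policy leaves more than $N$ users with gain below $1200/\alpha$, with probability at least $1-e^{-cN}$.

*Proof.* See Appendix C. ∎

**Remark 3.** For large $\alpha$, the optimal beam gives every user a gain of about $\ln\alpha/\alpha$. A Lipschitz policy misses this by an unbounded factor, even if it may drop $N$ users. The order in Theorem 4 is tight, since a fixed beam attains about $1/\alpha$ after dropping its $N$ weakest users.

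Table I collects the results.

**Table I. Worst-user gain under Rayleigh fading for large $K/N$.**

| Policy | Gain |
|---|---|
| Optimal beam | $(N-1)\ln(K/N)/K$ |
| Optimal beam on $s$ antennas | $\big[\ln\binom Ns+(s-1)\ln(K/s)\big]/K$ |
| Optimal constant-modulus beam | $(N-1)\ln(K/N)/(2K)$ |
| Threshold policy, large $N$ | at least $(3-\sqrt3-o(1))N/K$ |
| Lipschitz policy, fixed $K/N$ and large $N$ | $O(N/K)$ |

## VI. Concluding Remarks

We have determined the scaling of optimal multicast beamforming under Rayleigh fading. The order is known for all $K$ and $N\ge2$, and the leading constant is known whenever users greatly outnumber antennas.

Two questions remain. We have not found the exact constant when $K/N$ tends to a finite positive limit. Also, Theorem 4 concerns only Lipschitz policies. It is evidence, but not a proof, that the logarithmic factor is out of reach of all polynomial-time algorithms.

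## Appendix A: Proof of Lemma 5

*Covering $T_s$.* Fix a support of size $s$. After a phase rotation, the first entry of a beam on this support is real. The beam then lies on a sphere of dimension $n=d(s-1)$. By a volume comparison, that sphere has a $\Delta$-net with at most $2(n+1)(3/\Delta)^n$ points. Summing over the supports gives the bound.

*Packing $T_s$.* Call a unit vector *flat* on a support of size $s$ if it vanishes elsewhere and all $s$ entries have modulus at least $1/(2\sqrt s)$. A standard Gaussian has modulus in $[1,2]$ with probability more than $1/4$. So the flat vectors have measure at least $4^{-s}$ on the unit sphere of $\mathbb F^s$.

For a uniform $w$ on this sphere and $s\ge2$, the variable $\delta(v,w)^2$ has the law $\mathrm{Beta}(d(s-1)/2,\,d/2)$. This law stochastically dominates $\mathrm{Beta}(d(s-1)/2,\,1)$, so $\Pr(\delta(v,w)<\Delta)\le\Delta^{d(s-1)}$. A maximal $\Delta$-separated set of flat vectors thus has at least $4^{-s}\Delta^{-d(s-1)}$ elements. This is trivially true for $s=1$ as well.

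Let $q=4\Delta^2s$. Flat vectors on supports $I$ and $J$ with $|J\setminus I|\ge q$ are at $\delta$-distance at least $\Delta$. For a given $I$, at most $2^s(eN/q)^q$ supports $J$ violate this condition, and

$$q\ln\frac{eN}q\le4\Delta^2\ln\binom Ns+s .$$

Choosing supports greedily gives the packing bound.

*The set $T_{\rm cm}$.* Fix the first phase and round the others to a grid. This gives a cover with $\lceil\pi/\Delta\rceil^{N-1}$ elements.

For the packing, let $w$ have independent uniform phases and fix $v\in T_{\rm cm}$. If $\delta(v,w)<\Delta$, then $\|w-\omega v\|\le2\Delta$ for one of $\lceil2\pi/\Delta\rceil$ equally spaced phases $\omega$. For a fixed $\omega$, this confines the vector of phase differences to a ball of radius $\pi\Delta\sqrt N$, which has probability at most $(3\Delta)^N$. A maximal $\Delta$-separated set therefore has at least $(3\Delta)^{-N}/\lceil2\pi/\Delta\rceil$ elements. ∎

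## Appendix B: Proof of Theorem 3

Let $n=2(N-1)$ and identify $u/\sqrt2$ with $x\in\mathbb R^n$. The constraints in (4) read $Gx\ge b$, where $b_k=t-|z_k|$ and $G$ is a real $K\times n$ standard Gaussian matrix independent of $b$.

Put $r^2=t^2/\sqrt3$. It suffices to find a solution with $\|x\|\le r$, because every gain is then at least $t^2/(1+2r^2)$, and $r\to0$. If there is no such solution, a separating hyperplane gives a unit vector $y\ge0$ with $r\|G^Ty\|<y^Tb$. That is,

$$\min_{y\ge0,\ \|y\|=1}\ \max_{\|x\|=r}\ (y^TGx-y^Tb)<0 .$$

We use Gordon's inequality [18] in the form given in [19]. For compact index sets, a continuous function $\psi$, and independent standard Gaussian vectors $\xi\in\mathbb R^K$ and $\xi'\in\mathbb R^n$,

$$\Pr\Big(\min_y\max_x\,[y^TGx+\psi]<0\Big)\le2\Pr\Big(\min_y\max_x\big[\|x\|\xi^Ty+\|y\|\xi'^Tx+\psi\big]\le0\Big).$$

Applied conditionally on $b$, it bounds the failure probability by

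$$2\Pr\big(\|\xi'\|^2\le Z\big),\qquad Z=\frac1{r^2}\sum_k\big(t-r\xi_k-|z_k|\big)_+^2 .$$

As in [1], only the weak users contribute to this clipped sum. The density of $|z_k|$ at $\rho$ is at most $2\rho$, and $\int_0^y2\rho(y-\rho)^2\,d\rho=y^4/6$. Hence

$$\mathsf EZ\le\frac{K(t^4+6t^2r^2+3r^4)}{6r^2}=\frac{2\beta N}{3-\sqrt3}.$$

The same density bound gives $\operatorname{Var}Z=O(Kt^6/r^4)=O(N)$. Since $\|\xi'\|^2=(2+o_P(1))N$ and $\beta<3-\sqrt3$, the failure probability tends to zero. ∎

## Appendix C: Proof of Theorem 4

Let $t^2=1200/\alpha$. Say that the policy *succeeds* on $H$ if at most $N$ users have $|h_k^HA(H)|<t$, and let $\pi_0$ be the probability of success. Put

$$D=\lceil\log_2\ln\alpha\rceil,\qquad M=2^D,\qquad\rho_i=2^{i+2}t\quad(1\le i\le D).$$

Choose $\alpha_0$ so that $D\ge1$ and $\rho_D<1$ for all $\alpha\ge\alpha_0$. We construct $M$ correlated instances and show that the policy is very unlikely to succeed on all of them.

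*Step 1: A tree of instances.* Let $\chi(c)=\mathsf E[A(H)^HA(H')]$, where $H$ and $H'$ have entrywise correlation $c\in[0,1]$. By the Hermite expansion, $\chi$ is a power series with nonnegative coefficients that sum to one. So there are $1>c_1>\dots>c_D>0$ with $c_i^2\chi(c_i)^2=1-\rho_i^2$. Set $c_0=1$ and $c_{D+1}=0$.

Attach independent standard Gaussian matrices to the nodes of a binary tree with $M$ leaves. For a leaf $x$, let $Z_{x,i}$ be the matrix of its ancestor at height $i$, and put

$$H_x=\sum_{i=0}^D\sqrt{c_i-c_{i+1}}\;Z_{x,i},\qquad w_x=A(H_x).$$

If two leaves meet at height $i$, their instances have correlation $c_i$. Jensen's inequality, applied at each level, shows that the policy succeeds at all leaves with probability at least $\pi_0^M$.

Each overlap $w_x^Hw_y$ is an $O(\Lambda/\sqrt N)$-Lipschitz function of the Gaussian matrices. By Gaussian concentration, the following hold outside an event of probability $e^{-c'N}$, where $c'=c'(\alpha,\Lambda)>0$.

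- Every channel vector $h_{x,k}$ has norm at most $2\sqrt N$.
- If $x$ and $y$ meet at height $i$, then $|w_x^Hw_y-\chi(c_i)|\le t^2$.

Define $\delta_i(v,w)=\sqrt{1-c_i^2|v^Hw|^2}$. The second property implies

$$\|w_x-w_y\|\le2\rho_i,\qquad\delta_i(w_x,w_y)\ge\rho_i-2t.\tag{5}$$

Note that $\delta_i(v,w)$ is the $\delta$-distance between $(v,0)$ and $(c_iw,\sqrt{1-c_i^2}\,w)$ in $\mathbb C^{2N}$. It is therefore 1-Lipschitz in each argument.

*Step 2: Counting configurations.* Fix a maximal subset of the unit sphere with Euclidean separation $t/32$, and round each $w_x$ to a nearest point $v_x$ of it. Order the leaves from left to right. The first leaf has at most $(65/t)^{2N}\le e^{10MN}$ choices.

Exactly $2^{D-i}$ leaves meet their predecessor at height $i$. By (5) and a volume comparison, each has at most $2^{2N(i+10)}$ choices once the predecessor is fixed. The total number of tuples $(v_x)$ is thus at most $e^{27MN}$.

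Let $U$ be the span of the $v_x$. Write $w_x=a_xf_x+u_x$, where $f_x\in U$ is a unit vector, $0\le a_x\le1$, $u_x\perp U$ and $\|u_x\|\le t/32$. Round $f_x$ to a point $\hat f_x$ of a fixed $1/N$-net of the unit sphere of $U$. This multiplies the count by at most $(3N)^{2M^2}$.

For large $N$, there are therefore at most $e^{28MN}$ configurations $(U,(\hat f_x))$. Also $\|\hat f_x-w_x\|\le t/2$. By (5), we need only consider configurations in which $\delta_i(\hat f_x,\hat f_y)\ge\rho_i/2$ for all leaves that meet at height $i$.

*Step 3: Weak users of a fixed configuration.* Call user $k$ weak at leaf $x$ if $|h_{x,k}^H\hat f_x|<t/2$. This has probability $p(t/2)\ge t^2/8$. By (1), a user is weak at two given leaves that meet at height $i$ with probability at most $4^{-i-2}p(t/2)$.

Each leaf meets $2^{i-1}$ others at height $i$. By Bonferroni's inequality, a user is weak at some leaf with probability at least $Mt^2/16$. Assign each such user to the first leaf at which it is weak, and let $n$ be the number of assigned users. Users are independent, so

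$$\mathsf E\,2^{-n}\le e^{-KMt^2/32}\le e^{-37MN}.$$

Suppose that user $k$ is assigned to $x$ and that $|h_{x,k}^Hw_x|\ge t$. The norm bound in Step 1 gives, for large $N$,

$$|h_{x,k}^Hu_x|\ge t/2-2/\sqrt N\ge t/4 .$$

So success at $x$ implies the event of Lemma 3 for the users assigned to $x$, with the vector $32u_x/t$, $L=8$ and $s=j=N$.

The assignment depends only on the projections of the channels onto $U$. Their projections onto $U^\perp$ are independent of it, and different leaves are assigned different users. The bounds of Lemma 3 therefore multiply over the leaves. Since $\theta<1/2$, all $M$ events occur with probability at most

$$(25e^4)^{MN}\,\mathsf E\,2^{-n}\le e^{-29MN}.$$

Summing over the configurations gives $\pi_0^M\le e^{-MN}+e^{-c'N}$. As $M$ does not depend on $N$, the theorem follows. ∎
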